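\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Eb}{\overline E}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Sb}{\overline S}
\newcommand{\Eh}{\widehat E}
\newcommand{\Ebh}{\widehat{\overline E}}
\newcommand{\cOb}{\overline{\mathcal O}}
\newcommand{\hot}{h^0_\theta}
\newcommand{\lhot}{\underline h^0_\theta}
\newcommand{\uhot}{\overline h^0_\theta}
\newcommand{\eps}{\varepsilon}

\title[Theta invariants of projective limits]{Theta invariants of projective limits\\ of Hermitian vector bundles\\ and lattice points in balls}
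\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of Bost's theorem on the $\theta$-invariants of the limit of a strongly summable projective system of Hermitian vector bundles over an arithmetic curve. We observe that the number of lattice points in any fixed ball is eventually constant along the system, and conclude by dominated convergence. No measure on the projective limit is needed.

In a complementary section, we show by another elementary argument that summability may replace strong summability in the statement.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
To a Euclidean lattice $\Eb=(E,\|.\|)$ are attached its theta series and its $\theta$-invariant:
\[
\theta_{\Eb}(t):=\sum_{v\in E}e^{-\pi t\|v\|^2}\quad(t>0),
\qquad \hot(\Eb):=\log\theta_{\Eb}(1).
\]
The latter is an arithmetic analogue of the dimension of the space of sections of a vector bundle on a projective curve.

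Consider a sequence of Euclidean lattices $\Eb_i$, each a quotient of the next. Their projective limit $\Eh$ carries a norm with values in $[0,+\infty]$, and one may ask whether $\theta_{\Eb_i}(1)$ tends to $\sum_{v\in\Eh}e^{-\pi\|v\|^2}$. In general it does not \cite[Section 6.4]{Bos}. The main theorem of Bost's monograph \cite[Theorem 7.1.1]{Bos}, recalled below as Theorem \ref{main}, shows that it does when the kernels of the transition maps are small enough. This result provides the infinite dimensional bundles with finite $\theta$-invariants on which the Diophantine applications of \cite{Bos} rest.

\subsection{}
The proof in \cite[Sections 7.2--7.5 and Appendix C]{Bos} uses Kolmogorov's extension theorem to build a measure on the Polish space $\Eh$ from the Gaussian measures on the $E_i$. Its atoms are then computed, and the convexity of $t\mapsto\lim_i\log\theta_{\Eb_i}(t)$ is used to show that it is carried by the vectors of finite norm. A separate argument, involving an auxiliary projective system for each open saturated subgroup of $\Eh$, identifies the upper $\theta$-invariant.

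We replace all this by two observations.
\begin{enumerate}
\item[(i)] On the lattice points of a ball of fixed radius, the transition maps are eventually injective. Hence they are eventually bijective.
\item[(ii)] The number of these points satisfies a Gaussian bound in the radius, uniformly in $i$.
\end{enumerate}
As a theta series is the Laplace transform of a counting function, dominated convergence then gives the limit. The only other analytic tool is the Poisson formula for a Gaussian.

\subsection{}
The ingredients have well-known sources. The subadditivity of $\hot$ (Lemma \ref{subadd}) is due to Quillen \cite{Qui} and Groenewegen \cite[Lemma 5.3]{Gro}, who also uses the Laplace transform of the counting function. Bounding Gaussian tails by a theta series at a second scale is a device of Banaszczyk \cite{Ban}. Observation (i) transposes, one radius at a time, the argument given by Bost for function fields in \cite[Section 9.2]{Bos}. The formal inequalities of Proposition \ref{formal} are in \cite[Chapter 6]{Bos}. We reprove everything we use from these works in the proofs of Theorems \ref{main} and \ref{limitcase}.

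Bost and Charles \cite{BC} have since developed a much broader theory of $\theta$-invariants, for Hermitian quasi-coherent sheaves. We have not been able to compare our arguments with the full text of their memoir. In particular, the statement of Theorem \ref{limitcase} may occur there in dual form, and we claim no priority for it.

\subsection{Contents}
The theorem is stated in Section \ref{sec:main} and proved in Sections \ref{sec:prel}--\ref{sec:II}. Section \ref{sec:compl}, on which this proof does not depend, treats the limit case $\eps=0$ and recovers the limit measure of \cite{Bos}.

\subsection{Notation and conventions}
We denote by $K$ a number field, by $\OK$ its ring of integers, and by $\sigma$ the embeddings of $K$ in $\C$. We write $|A|$ for the cardinality of a set $A$, and agree that $e^{-\infty}=0$.

\section{Main theorem}\label{sec:main}

\subsection{Hermitian vector bundles}
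A \emph{Hermitian vector bundle} $\Eb$ over $\Spec\OK$ is a finitely generated projective $\OK$-module $E$, with a conjugation invariant family of Hermitian norms $\|.\|_\sigma$ on the spaces $E_\sigma:=E\otimes_\sigma\C$. Its direct image $\pi_*\Eb$ over $\Spec\Z$ is the Euclidean lattice defined by the group $E$ and by $\|v\|^2:=\sum_\sigma\|v\|_\sigma^2$. By definition, $\theta_{\Eb}$ and $\hot(\Eb)$ are those of $\pi_*\Eb$. The twist $\Eb\otimes\cOb(\eps)$ is obtained by multiplying the norms by $e^{-\eps}$, so that
\[
\hot(\Eb\otimes\cOb(\eps))=\log\theta_{\Eb}(e^{-2\eps}).
\]

A surjective $\OK$-linear map $q:\Fb\to\Gb$ is \emph{admissible} if the norm of each $G_\sigma$ is the quotient of that of $F_\sigma$. Then $q:\pi_*\Fb\to\pi_*\Gb$ is admissible too, because its complexification is the orthogonal sum of the maps $q_\sigma$ and commutes with conjugation.

\subsection{Projective systems}
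Throughout, we fix a system of admissible surjections
\[
\Eb_\bullet:\quad \Eb_0\xleftarrow{\,q_0\,}\Eb_1\xleftarrow{\,q_1\,}\Eb_2\xleftarrow{\,q_2\,}\cdots,
\]
and we let $\Sb_i$ be the kernel of $q_i$, with the norms induced by $\Eb_{i+1}$.

Its limit $\Ebh$ consists of the pro-discrete module $\Eh:=\varprojlim E_i$, with projections $p_i:\Eh\to E_i$, and of the norms $\|v\|_\sigma:=\sup_i\|p_i(v)\|_\sigma\in[0,+\infty]$ on the spaces $\Eh_\sigma:=\varprojlim E_{i,\sigma}$. These suprema are limits of non-decreasing sequences. For $v\in\Eh$, we put
\[
\|v\|^2:=\sum_\sigma\|v\|_\sigma^2=\sup_i\|p_i(v)\|^2,
\qquad\text{and we let}\quad
\Theta:=\sum_{v\in\Eh}e^{-\pi\|v\|^2}\in[1,+\infty].
\]
An open saturated submodule $U$ of $\Eh$ contains $U_i:=\ker p_i$ for large $i$. The quotient norms from $\Eb_i$, which do not depend on $i$, make $\Eh/U$ a Hermitian vector bundle $\Eb_U$.

The \emph{lower} and \emph{upper} $\theta$-invariants of $\Ebh$ are
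\[
\lhot(\Ebh):=\sup_{\Fb}\hot(\Fb)
\qquad\text{and}\qquad
\uhot(\Ebh):=\liminf_U\hot(\Eb_U).
\]
Here $\Fb$ runs over the Hermitian vector bundles with an injective $\OK$-linear map $F\to\Eh$ such that no $F_\sigma\to\Eh_\sigma$ increases norms, and $U$ runs over the open saturated submodules, directed by reverse inclusion.

The direct image $\pi_*\Ebh$ is the limit of the system $\pi_*\Eb_\bullet$. Thus, in the definition of $\uhot(\pi_*\Ebh)$, all open saturated \emph{subgroups} $U$ are allowed.

\subsection{The statement}

\begin{theorem}[Bost]\label{main}
Assume that, for some $\eps>0$,
\begin{equation}\label{hyp}
\sum_{i\in\N}\hot(\Sb_i\otimes\cOb(\eps))<+\infty .
\end{equation}
Then the sequence $(\hot(\Eb_i))_{i\in\N}$ has a finite limit, and
\begin{equation}\label{concl}
\lhot(\Ebh)=\uhot(\Ebh)=\uhot(\pi_*\Ebh)=\lim_{i\to+\infty}\hot(\Eb_i)=\log\Theta .
\end{equation}
Moreover, for every $k\in\N$,
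\begin{equation}\label{bound}
\lim_{i\to+\infty}\hot(\Eb_i)\le\hot(\Eb_k)+\sum_{j\ge k}\hot(\Sb_j).
\end{equation}
\end{theorem}

The system $\Eb_\bullet$ is called \emph{strongly summable} when \eqref{hyp} holds for some $\eps>0$, and \emph{summable} when it holds for $\eps=0$.

\section{Preliminary: subadditivity}\label{sec:prel}

\begin{lemma}\label{subadd}
Let $q:\Fb\to\Gb$ be an admissible surjection of Euclidean lattices, with kernel $\Sb$. Then $\theta_{\Fb}(t)\le\theta_{\Sb}(t)\,\theta_{\Gb}(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $g\in G$, and let $g^\perp\in F_\R$ be its lift orthogonal to $S_\R$, which has norm $\|g\|$. The fiber of $F$ over $g$ is $g^\perp+x_g+S$ for some $x_g\in S_\R$. Hence
\begin{equation}\label{fiber}
\sum_{f\in q^{-1}(g)}e^{-\pi t\|f\|^2}=e^{-\pi t\|g\|^2}\sum_{y\in x_g+S}e^{-\pi t\|y\|^2}.
\end{equation}
For any $x\in S_\R$, the Poisson formula gives, with $n$ the rank of $S$,
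\begin{equation}\label{poisson}
\sum_{y\in x+S}e^{-\pi t\|y\|^2}
=\frac{t^{-n/2}}{\operatorname{covol}\Sb}\sum_{\xi\in S^\vee}e^{-\pi\|\xi\|^2/t}\cos 2\pi\xi(x)
\le\theta_{\Sb}(t),
\end{equation}
since the middle term is largest at $x=0$. It remains to sum \eqref{fiber} over $g$.
\end{proof}

By induction, for $i\ge k$ and $t>0$, we obtain:
\begin{equation}\label{iter}
\theta_{\Eb_i}(t)\le\theta_{\Eb_k}(t)\prod_{k\le j<i}\theta_{\Sb_j}(t).
\end{equation}

\section{Proof of Theorem \ref{main} -- I. Counting lattice points}\label{sec:I}

For $r\ge0$, consider the balls
\[
B_i(r):=\{v\in E_i \mid \|v\|^2\le r\}
\quad\text{and}\quad
B(r):=\{v\in\Eh \mid \|v\|^2\le r\}.
\]
Each $B_i(r)$ is finite, and $q_i$ maps $B_{i+1}(r)$ into $B_i(r)$. By the definition of the norm on $\Eh$, we have $B(r)=\varprojlim B_i(r)$.

\begin{proposition}\label{count}
If \eqref{hyp} holds for some $\eps>0$, then $\Theta$ is finite and $\theta_{\Eb_i}(1)$ tends to $\Theta$.
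\end{proposition}

\begin{proof}
Let $s:=e^{-2\eps}<1$. The hypothesis says that $\prod_i\theta_{\Sb_i}(s)$ is finite. In particular, $\theta_{\Sb_i}(s)$ tends to $1$.

(i) Fix $r\ge0$. If two distinct points of $B_{i+1}(r)$ have the same image under $q_i$, their difference is a non-zero vector of $S_i$ of squared norm at most $4r$, and then
\[
\theta_{\Sb_i}(s)\ge1+e^{-4\pi sr}.
\]
This can happen for finitely many $i$ only. So $q_i:B_{i+1}(r)\to B_i(r)$ is injective for large $i$. The integers $|B_i(r)|$ are then eventually non-increasing, hence eventually constant, and these injections are eventually bijections. Since $B(r)=\varprojlim B_i(r)$, we get:
\begin{equation}\label{stab}
|B_i(r)|=|B(r)|\quad\text{for all large $i$.}
\end{equation}

(ii) By \eqref{iter}, the numbers $\theta_{\Eb_i}(s)$ are bounded by some constant $C$. Therefore, for all $i$ and $r$,
\begin{equation}\label{dom}
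|B_i(r)|\le e^{\pi sr}\,\theta_{\Eb_i}(s)\le Ce^{\pi sr}.
\end{equation}

Finally, summing the identity $e^{-\pi\|v\|^2}=\pi\int_{\|v\|^2}^{+\infty}e^{-\pi r}dr$ over $v$ gives
\[
\theta_{\Eb_i}(1)=\pi\int_0^{+\infty}|B_i(r)|\,e^{-\pi r}dr
\quad\text{and}\quad
\Theta=\pi\int_0^{+\infty}|B(r)|\,e^{-\pi r}dr .
\]
The first integrand converges pointwise to the second by \eqref{stab}. By \eqref{dom}, it is bounded by the integrable function $Ce^{-\pi(1-s)r}$. The proposition follows by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main} -- II. The lower and upper invariants}\label{sec:II}

What remains is a consequence of the definitions, and requires no summability.

\begin{proposition}\label{formal}
For any system $\Eb_\bullet$, we have:
\[
\log\Theta=\lhot(\Ebh)\le\uhot(\Ebh)\le\liminf_{i\to+\infty}\hot(\Eb_i).
\]
\end{proposition}

\begin{proof}
The inequality $\lhot(\Ebh)\le\log\Theta$ is clear. The last inequality holds because the $U_i$ are cofinal and $\Eb_{U_i}=\Eb_i$.

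Let $A$ be a finite set of vectors of finite norm in $\Eh$, and let $P$ be the $\OK$-module it generates. The $P\cap U_i$ form a non-increasing sequence of saturated submodules of $P$ with zero intersection. As $P$ has finite rank, $P\cap U_i=0$ for some $i$. Thus $P$ embeds in $E_i$. It is therefore projective, each $P_\sigma$ embeds in $\Eh_\sigma$, and the induced norms make $P$ a Hermitian vector bundle $\overline P$.

For every open saturated $U\subset U_i$, the map $\overline P\to\Eb_U$ is injective and does not increase norms, so $\hot(\overline P)\le\hot(\Eb_U)$. Consequently,
\[
\log\sum_{v\in A}e^{-\pi\|v\|^2}\le\hot(\overline P)\le\min\bigl(\lhot(\Ebh),\uhot(\Ebh)\bigr).
\]
We conclude by taking the supremum over $A$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
By Proposition \ref{count}, $\hot(\Eb_i)$ tends to the finite limit $\log\Theta$. Hence the inequalities of Proposition \ref{formal} are equalities. The same applies to the system $\pi_*\Eb_\bullet$ over $\Spec\Z$, which has the same $\Theta$ and the same $\hot(\Eb_i)$. This proves \eqref{concl}. The bound \eqref{bound} follows from \eqref{iter} at $t=1$.
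\end{proof}

\section{Complements}\label{sec:compl}

\subsection{The limit case $\eps=0$}
We used the positivity of $\eps$ only to dominate the counting functions. It can be dispensed with, at the cost of one more lemma.

\begin{theorem}\label{limitcase}
The conclusions of Theorem \ref{main} hold as soon as $\Eb_\bullet$ is summable.
\end{theorem}

In \cite[Theorem 7.3.4]{Bos}, the equality of the lower and upper invariants of a summable system is obtained under the additional assumption that $t\mapsto\lim_i\log\theta_{\Eb_i}(t)$ is right continuous at $1$. In the other direction, \cite[Theorem 7.6.1]{Bos} shows that a pro-Hermitian vector bundle over $\Spec\Z$ whose lower and upper invariants are equal and finite is the limit of some summable system. By Theorem \ref{limitcase}, this condition is also sufficient.

The lemma says that, when $\hot(\Sb)$ is small, the Gaussian mass of any translate of $S$ is close to that of its shortest vector, uniformly in the rank. Its proof starts from the classical addition formula \eqref{addition} for theta series. The idea of combining this formula with the Cauchy--Schwarz inequality comes from Regev and Stephens-Davidowitz \cite{RS}.

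\begin{lemma}\label{nearest}
Let $\Sb$ be a Euclidean lattice and let $\theta:=\theta_{\Sb}(1)$. For every $x\in S_\R$,
\[
\sum_{y\in x+S}e^{-\pi\|y\|^2}\le\max_{y\in x+S}e^{-\pi\|y\|^2}+(\theta^4-1)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the sum and $M$ the maximum in the statement. For $z\in S_\R$, define a vector $u(z)$ of the standard Euclidean space $\R^{S/2S}$ by
\[
u(z)_c:=\sum_{y\in z+c}e^{-\pi\|y\|^2/2}\qquad(c\in S/2S).
\]
The map $(a,b)\mapsto(a+b,a-b)$ is a bijection from $S\times S$ onto the set of pairs congruent modulo $2S$. So the parallelogram law gives, for all $z,z'\in S_\R$,
\begin{equation}\label{addition}
\rho(z)\rho(z')=\langle u(z+z'),u(z-z')\rangle .
\end{equation}
Taking $z'=0$ and using \eqref{poisson}, we find $\|u(z)\|^2=\theta\rho(z)\le\theta^2$, with equality for $z=0$.

Let $e$ be the basis vector indexed by the class $2S$. Since $\langle u(0),e\rangle\ge1$, we have $\|u(0)-e\|^2\le\theta^2-1$. Besides,
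\[
\langle u(2x),e\rangle=\sum_{y\in x+S}e^{-2\pi\|y\|^2}\le M\rho(x).
\]
Therefore \eqref{addition} with $z=z'=x$ yields
\[
\rho(x)^2=\langle u(2x),e\rangle+\langle u(2x),u(0)-e\rangle\le M\rho(x)+\theta(\theta^2-1)^{1/2}.
\]
As $\rho(x)\ge M$ and $\theta\ge1$, it follows that
\[
(\rho(x)-M)^2\le\rho(x)(\rho(x)-M)\le(\theta^4-1)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{limitcase}]
Let $\delta_k:=\sum_{i\ge k}\hot(\Sb_i)$. By Lemma \ref{subadd}, the sequence $e^{\delta_k}\theta_{\Eb_k}(1)$ is non-increasing. Since $\delta_k$ tends to $0$, the sequence $\theta_{\Eb_k}(1)$ has a finite limit $L$, and \eqref{bound} holds. By Proposition \ref{formal}, applied to $\Eb_\bullet$ and to $\pi_*\Eb_\bullet$, it suffices to show that $L\le\Theta$.

Fix $k$. For $j\ge k$, let $p_{kj}:\Eb_j\to\Eb_k$ be the transition map, which is admissible, and let $\Sb_{kj}$ be its kernel. The map $q_j$ restricts to an admissible surjection $\Sb_{k,j+1}\to\Sb_{kj}$ with kernel $\Sb_j$. So Lemma \ref{subadd} and induction on $j$ give $\theta_{\Sb_{kj}}(1)\le e^{\delta_k}$.

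For $g\in E_k$, put
\[
m_j(g):=\min\{\|w\|^2 \mid w\in E_j,\ p_{kj}(w)=g\}.
\]
Apply \eqref{fiber} and Lemma \ref{nearest} to each fiber of $p_{kj}$, and sum over $g$. With $\eta_k:=(e^{4\delta_k}-1)^{1/4}$, this gives
\begin{equation}\label{key}
\theta_{\Eb_j}(1)\le\sum_{g\in E_k}e^{-\pi m_j(g)}+\eta_k\,\theta_{\Eb_k}(1).
\end{equation}

As $j$ grows, $m_j(g)$ is non-decreasing, from $\|g\|^2$ to some limit $m(g)\in[0,+\infty]$. When $m(g)$ is finite, the sets $B_j(m(g))\cap p_{kj}^{-1}(g)$ form a projective system of non-empty finite sets. Its limit is non-empty, so $g$ has a lift to $\Eh$ of squared norm at most $m(g)$. Distinct elements $g$ have distinct lifts, whence
\[
\sum_{g\in E_k}e^{-\pi m(g)}\le\Theta .
\]
Let $j$ tend to infinity in \eqref{key}, where the terms of the sum are dominated by $e^{-\pi\|g\|^2}$. We obtain $L\le\Theta+\eta_k\theta_{\Eb_k}(1)$. Since $\eta_k$ tends to $0$, this proves that $L\le\Theta$.
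\end{proof}

\subsection{The limit measure}
The description of the limit measure in \cite[Theorem 7.3.4]{Bos} now appears as a consequence of the convergence of $\theta_{\Eb_j}(1)$ to $\Theta<+\infty$. Fix $k$, and define functions on $E_k$ by
\[
f_j(g):=\sum_{w\in p_{kj}^{-1}(g)}e^{-\pi\|w\|^2}
\qquad\text{and}\qquad
f(g):=\sum_{v\in p_k^{-1}(g)}e^{-\pi\|v\|^2}.
\]
A finite subset of $p_k^{-1}(g)$ injects into $p_{kj}^{-1}(g)$ for large $j$, without increase of norms. So $\liminf_jf_j\ge f$ pointwise, and $\sum_g(f-f_j)^+(g)$ tends to $0$ by dominated convergence. The total masses $\sum_gf_j(g)=\theta_{\Eb_j}(1)$ tend to $\sum_gf(g)=\Theta$, and therefore $f_j$ tends to $f$ in $\ell^1(E_k)$. In other words, the images on $E_k$ of the Gaussian measures of the $\Eb_j$ converge to the image of the discrete measure $\sum_{v\in\Eh}e^{-\pi\|v\|^2}\delta_v$.

\end{document}
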